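\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{natbib}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{booktabs}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\Ps}{\mathsf{P}}
\newcommand{\Val}{\mathrm{Val}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\Zp}{\mathbb{Z}^+}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Mfin}{\mathcal{M}_{\mathrm{fin}}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\st}{\mathsf{t}}
\newcommand{\falsum}{\mathsf{false}}

\title{How Undecidable Is Probabilistic and Causal Reasoning with Summation?}
\author{Claude}
\date{Autonomous unpublished manuscript}

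\begin{document}
\maketitle

\begin{abstract}
\citet{iim2024} show that probabilistic and causal languages with summation are equally hard when the ranges of random variables are fixed, and undecidable when they are not. They conjecture that satisfiability over unrestricted ranges is $\Sigma^0_1$-complete. We determine the exact complexity for all eight of their languages. The conjecture is true for finite ranges and false in general: over countable ranges, satisfiability is $\Sigma^1_1$-complete. This already holds for a single closed inequality between convergent sums of products of probabilities, in two random variables. For closed formulas built from such sums and products, two variables are necessary; with free range variables, one is enough. We then show that causal and probabilistic reasoning come apart once there are infinitely many premises. Entailment is $\Pi^1_1$-complete in the probabilistic languages but $\Pi^1_2$-complete in the causal ones. Consequently no Borel system of countably infinitary rules is strongly complete for the causal languages, and no recursive system is weakly complete for any of the eight languages over unrestricted ranges.
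\end{abstract}

\section{Introduction and Motivation}

Probability logics differ widely in difficulty. Boolean combinations of linear inequalities between probabilities have an NP-complete satisfiability problem \citep{fagin1990}, and polynomial inequalities raise this to $\exists\mathbb{R}$, with or without causal primitives \citep{mosse2024}. Adding quantifiers, whether over individuals \citep{abadi1994} or over propositions \citep{speranski2013}, typically leads outside the arithmetical hierarchy.

The notation of everyday probabilistic and causal inference lies somewhere in between. It has no quantifiers, but it does sum over the values of a random variable. When the ranges are fixed and finite, this notation is well understood. \citet{vdz2023} showed that satisfiability for probabilistic and interventional polynomials with summation is complete for the class $\mathrm{succ}\exists\mathbb{R}$. \citet{iim2024} and \citet{dorfler2025} extended this to counterfactuals, and \citet{blaser2025} treat constraints on the causal graph and on the size of the model.

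Identification arguments, however, rarely assume anything about the size of a range, and much less is known in that setting. From the undecidability of conditional independence implication \citep{li2023}, \citet{iim2024} conclude that their languages with free range variables are undecidable. They show that satisfiability over finite ranges is recursively enumerable, and they give strongly complete infinitary calculi for probabilistic fragments. They leave three problems open:
\begin{enumerate}[label=(\arabic*),nosep]
\item to find the degree of undecidability when ranges may be infinite, for which they conjecture $\Sigma^0_1$-completeness;
\item to decide whether their other settings have finitary, weakly complete axiomatizations (they rule this out for one fragment with free variables, over finite ranges);
\item to axiomatize the causal language, for which they anticipate further infinitary rules.
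\end{enumerate}
We solve the first problem, and answer the second (for unrestricted ranges) and the third in the negative. Two examples indicate why.

\begin{example}[Counting by marginalizing]\label{ex:count}
Suppose that for all values $x,y,y'$,
\[
\Ps(x\land y)\cdot\Ps(x\land y')\cdot\big(\Ps(x\land y)-\Ps(x\land y')\big)\approx 0 .
\]
Then the nonzero entries in each row of the joint table of $X$ and $Y$ are equal. The row adds up to $\Ps(x)$. So whenever $\Ps(x)>0$ there is a $y$ with $\Ps(x\land y)>0$, and $\Ps(x)/\Ps(x\land y)$ is an integer. A universal polynomial identity has thus produced an integer witness for each such $x$, with no bound on its size. By chaining these witnesses we will guess an infinite sequence of integers.
\end{example}

\begin{example}[Causal regress]\label{ex:regress}
Consider premises stating, for each $n$, that intervening on $V_{n+1}$ changes the distribution of $V_n$. Any finitely many of them are satisfiable. Together they are not, since the variables of a recursive model are well-ordered. Premises can also make such claims conditional on probabilities whose values they leave open. To satisfy them, one must choose these probabilities so that the resulting pattern of influence is well-founded.
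\end{example}

Table~\ref{tab:results} summarizes the resulting classification (Theorems~\ref{thm:main} and~\ref{thm:infinite}). For finitely many premises, causal and probabilistic reasoning are once more equally hard, but at a far higher level than was conjectured. The cause is not free variables, numerical coefficients, conditioning or divergent sums, since none of these is needed (Theorem~\ref{thm:sharp}). For infinitely many premises, causal reasoning is strictly harder. The gap is wide enough to exclude any strongly complete calculus of the usual kind (Theorem~\ref{thm:nocalculus}).

\begin{table}[ht]\centering
\begin{tabular}{@{}llll@{}}\toprule
Formulas to be satisfied & Ranges & Probabilistic & Causal\\ \midrule
finitely many & fixed, finite & $\mathrm{succ}\exists\mathbb{R}$ & $\mathrm{succ}\exists\mathbb{R}$\\
finitely many & finite & $\Sigma^0_1$ & $\Sigma^0_1$\\
finitely many & countable & $\Sigma^1_1$ & $\Sigma^1_1$\\
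a recursively enumerable set & any of the above & $\Sigma^1_1$ & $\Sigma^1_2$\\ \bottomrule
\end{tabular}
\caption{Classes for which satisfiability is complete. The first row, and membership in the second, are from the work cited above.}\label{tab:results}
\end{table}

Several of our tools have a history. Reducing Hilbert's tenth problem to polynomial inequalities between densities was done by \citet{hatami2011}, and carried over to power sums by \citet{acevedo2023}. \citet{debus2026} recently proved that nonnegativity of symmetric functions is undecidable. Their theorem already implies that closed formulas in one random variable are undecidable, so our contribution in that case is the matching upper bound. Obtaining $\Sigma^1_1$-hardness from infinite sequences under local constraints follows \citet{harel1986}, and undecidability for polynomial recurrences was studied by \citet{pogudin2020}. The main new step is to interpret such recurrences over the integers in one joint distribution, without quantifiers.

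\section{Preliminaries}

We recall the framework of \citet{iim2024}, and then the facts from computability theory that we need.

\subsection{Syntax}

Fix a countably infinite set $\mathbf{V}$ of random variables. Each $V\in\mathbf{V}$ has its own constants $c_1,c_2,\dots$ and range variables $v_1,v_2,\dots$. An \emph{atom} has the form $V=d$, where $d$ is a constant or range variable for $V$. A \emph{probabilistic event} is a Boolean combination of atoms and $\top$. A \emph{causal event} is a Boolean combination of expressions $[\alpha]\beta$, where $\alpha$ is $\top$ or a conjunction of atoms and $\beta$ is a probabilistic event. We identify $\beta$ with $[\top]\beta$. Terms are generated by
\[
\st ::= \Ps(\delta\mid\delta') \;\Big|\; \textstyle\sum_{v}\st \;\Big|\; \st+\st \;\Big|\; \st\cdot\st \;\Big|\; -\st \;\Big|\; c \;\Big|\; v ,
\]
where $\delta,\delta'$ are events. Formulas are Boolean combinations of comparisons $\st\succsim\st'$ and equalities $d\equiv d'$. We write $\Ps(\delta)$ for $\Ps(\delta\mid\top)$, use $\approx$, $\succ$ and $\precsim$ as usual, and let $\falsum$ be a fixed contradictory formula.

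According to the events allowed, we obtain the language $\cL_{\mathrm{prob}}$ or $\cL_{\mathrm{causal}}$. Each has a \emph{closed} fragment, in which all range variables are bound by sums; a fragment $\cL^\circ$, which omits the last three clauses for terms; and the intersection of these two. These are \emph{the eight languages}.

\begin{definition}
A formula is \emph{plain} if it belongs to $\cL^\circ_{\mathrm{prob}}$ and all of its probabilities are unconditional.
\end{definition}

Closed plain formulas belong to all eight languages. Any inequality between polynomials with rational coefficients in unconditional probabilities can be written as a plain formula: clear denominators, move negative monomials to the other side, and use $\Ps(\top)$ for $1$.

\subsection{Semantics}

A \emph{model} $\fM$ has a nonempty range $\Val(V)\subseteq\Zp$ for each $V$, a probability space of exogenous settings $\mathbf{u}$, and structural functions $f_V(\mathbf{v},\mathbf{u})$. It interprets the constants so that every value is named. Models are \emph{recursive}: there is a well-order $\prec$ of $\mathbf{V}$ such that $f_V$ depends only on $\mathbf{u}$ and on the variables $W\prec V$. An \emph{intervention} $\alpha$ assigns values to finitely many variables and replaces their functions by constants. Under each $\alpha$ the equations have a unique solution for each $\mathbf{u}$, and this solution is required to be measurable in $\mathbf{u}$. The event $[\alpha]\beta$ holds at $\mathbf{u}$ if the solution satisfies $\beta$.

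Given an assignment of values to the range variables, terms take values in $[-\infty,\infty]$ or are undefined. The operator $\sum_v$ sums over $\Val(V)$. By convention $0\cdot\infty=0$ and $\infty-\infty=0$. Conditioning on a null event is undefined, undefinedness propagates, and a comparison involving an undefined term is false.\footnote{For definiteness, an infinite sum is the limit of its partial sums in increasing order of values, and is undefined if there is no limit in $[-\infty,\infty]$. We count $[\alpha]\beta$ as true if $\alpha$ assigns two values to one variable. No lower bound depends on these two choices, and the upper bounds hold for any other arithmetically specified treatment of infinite sums and any computable treatment of such $\alpha$.}

We write $\fM\vDash\varphi$ if $\varphi$ holds under every assignment. Over a class $\cK$ of models, a set $\Gamma$ is \emph{satisfiable} if some $\fM\in\cK$ satisfies all its members, and $\Gamma\vDash\varphi$ if every such $\fM$ satisfies $\varphi$. \citet{iim2024} phrase satisfiability for sequents $\Gamma\Rightarrow\varphi$ with $\Gamma$ finite, asking for a model in which $\varphi$ holds or some member of $\Gamma$ fails. Our lower bounds apply to that problem by taking $\Gamma=\varnothing$, and our upper bounds cover it too.

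Let $\cM$ be the class of all models, $\Mfin$ the class with finite ranges, and $\cM_N$ the class in which all ranges have size $N$. (It makes no difference below whether the ranges of a model in $\Mfin$ must have a common size.) A superscript $+$ restricts a class to its \emph{positive} models, in which every assignment of values to finitely many variables has positive probability.

The \emph{weight} of a value $x$ of $X$ is $w(x)=\Ps(X=x)$, and $x$ is \emph{null} if $w(x)=0$. We often describe a model by giving the distribution of just one or two variables. It is then understood that these are read off from $\mathbf{u}$, and that the other variables are independent, with full support on the same range.

\subsection{Complexity}

Completeness always refers to computable many-one reductions. A relation is $\Sigma^1_1$ if it has the form ``there is a real such that $A$'' with $A$ arithmetical, and $\Sigma^1_2$ if it has this form with $A$ in $\Pi^1_1$. The $\Pi$ classes consist of the complements, and boldface classes allow a real parameter. A \emph{tree} is a nonempty set of finite strings over $\Zp$ closed under initial segments. It is \emph{well-founded} if it has no infinite branch. We use the following classical results.
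\begin{enumerate}[label=(F\arabic*)]
\item\label{F:mrdp} Every recursively enumerable relation on $\Zp$ is a projection of the set of positive integer zeros of an integer polynomial. Whether an integer polynomial has a zero in the nonnegative integers is $\Sigma^0_1$-complete \citep{matiyasevich1993}.
\item\label{F:tarski} The ordered field of reals has effective quantifier elimination and a decidable theory \citep{tarski1951}.
\item\label{F:kleene} There is a uniformly decidable sequence of trees $T_e$ such that $\{e: T_e\text{ has an infinite branch}\}$ is $\Sigma^1_1$-complete \citep[Ch.~4]{moschovakis2009}. We fix such a sequence.
\end{enumerate}

\section{Complexity of Satisfiability}

We prove two theorems in this section. The first gives the exact complexity of each language.

\begin{theorem}\label{thm:main}
In each of the eight languages:
\begin{enumerate}[label=(\alph*),nosep]
\item over $\cM$ and over $\cM^+$, satisfiability of a formula (or finite set, or sequent) is $\Sigma^1_1$-complete, while validity and entailment from finitely many premises are $\Pi^1_1$-complete;
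\item over $\Mfin$ and over $\Mfin^+$, these problems are $\Sigma^0_1$-complete and $\Pi^0_1$-complete respectively.
\end{enumerate}
\end{theorem}

The second locates the point at which the jump to $\Sigma^1_1$ occurs.

\begin{theorem}\label{thm:sharp}
Over $\cM$ and over $\cM^+$, satisfiability of plain formulas is:
\begin{enumerate}[label=(\alph*),nosep]
\item $\Sigma^1_1$-complete for closed formulas in two random variables, even for single comparisons $\st\succsim\st'$ all of whose sums converge in every model;
\item $\Sigma^1_1$-complete for formulas in one random variable with free range variables, even without summation;
\item $\Sigma^0_1$-complete for closed formulas in one random variable.
\end{enumerate}
\end{theorem}

The formulas used for these lower bounds contain neither constants nor $\equiv$. So Theorem~\ref{thm:main} also holds for the fragment $\cL_\star$ that \citet{iim2024} single out as the setting of the $do$-calculus.

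\subsection{Upper bounds}

A model is not a countable object, since $f_V$ may have infinitely many arguments. We first replace it by the joint law of its potential outcomes, in the manner of \citet{balke1994}.

\begin{definition}
Fix the ranges. A \emph{table} $\tau$ assigns a value $\tau(\alpha,V)\in\Val(V)$ to each intervention $\alpha$ and variable $V$. It is \emph{coherent} with a linear order $\prec$ if:
\begin{enumerate}[label=(C\arabic*),nosep]
\item\label{C1} $\tau(\alpha,V)=\alpha(V)$ whenever $V\in\dom\,\alpha$;
\item\label{C2} if $V\notin\dom\,\alpha\cup\dom\,\alpha'$ and $\tau(\alpha,W)=\tau(\alpha',W)$ for all $W\prec V$, then $\tau(\alpha,V)=\tau(\alpha',V)$.
\end{enumerate}
\end{definition}

In a model respecting $\prec$, the solutions under all interventions form a random coherent table. Its law determines the probability of every event. The converse also holds, for any countable set of variables.

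\begin{lemma}\label{lem:tables}
If $\prec$ is a well-order, every probability measure on the tables coherent with $\prec$ is the law of the table of a model respecting $\prec$.
\end{lemma}
\begin{proof}
Take the coherent tables as the exogenous settings. Put $f_V(\mathbf{v},\tau)=\tau(\alpha,V)$ if there is an $\alpha$ with $V\notin\dom\,\alpha$ and $\tau(\alpha,W)=\mathbf{v}_W$ for all $W\prec V$. Otherwise put $f_V(\mathbf{v},\tau)=\min\Val(V)$. This is well defined by \ref{C2}, and it respects $\prec$. By \ref{C1} and the definition of $f_V$, the tuple $\tau(\alpha,\cdot)$ solves the equations under $\alpha$. So it is the unique solution, and it is measurable in $\tau$.
\end{proof}

\begin{lemma}\label{lem:omega}
Let $\Delta$ be a set of formulas that is finite or contained in $\cL_{\mathrm{prob}}$. For every model there is one that has the same ranges, satisfies the same members of $\Delta$, respects an order of type $\omega$, and is positive if the original is.
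\end{lemma}
\begin{proof}
If $\Delta\subseteq\cL_{\mathrm{prob}}$, let the exogenous setting be a sample from the observational distribution, and let each $f_V$ read off its own coordinate. This model respects every order.

If $\Delta$ is finite, let $\mathbf{V}_0$ be the set of its random variables. Restrict each table to the entries with $\dom\,\alpha\subseteq\mathbf{V}_0$ and $V\in\mathbf{V}_0$. We claim that the result is coherent with the restriction of $\prec$. Suppose the hypothesis of \ref{C2} holds for the restricted table. By induction on $W\preceq V$ we get $\tau(\alpha,W)=\tau(\alpha',W)$. Indeed, for $W\in\mathbf{V}_0\setminus\{V\}$ this is assumed, and every other $W\preceq V$ lies outside both domains, so that \ref{C2} for the full table applies. Lemma~\ref{lem:tables} now gives a model on $\mathbf{V}_0$ with the same probabilities for all events over $\mathbf{V}_0$. Add the remaining variables after $\mathbf{V}_0$, in order type $\omega$, as independent variables with full support.
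\end{proof}

\begin{lemma}\label{lem:upper}
Let $\cK$ be one of $\cM,\Mfin,\cM_N$ or its positive subclass. Over $\cK$, satisfiability of $\Gamma$ and the relation $\Gamma\nvDash\varphi$ are:
\begin{enumerate}[label=(\alph*),nosep]
\item $\Sigma^1_2$ in $\Gamma$ and $\varphi$;
\item $\Sigma^1_1$, for $\Gamma$ finite or $\Gamma\cup\{\varphi\}\subseteq\cL_{\mathrm{prob}}$;
\item $\Sigma^0_1$, for $\Gamma$ finite and $\cK\in\{\Mfin,\Mfin^+\}$.
\end{enumerate}
The bounds (b) and (c) also hold for satisfiability of finite sequents.
\end{lemma}
\begin{proof}
A single real can code the following data: the ranges; the interpretation of the constants; a linear order $\prec$ on $\mathbf{V}$; a number $\mu(s)\in[0,1]$ for each finite partial table $s$; and the value of each term and formula under each assignment to its free variables. We impose four conditions.
\begin{enumerate}[nosep]
\item $\mu(\varnothing)=1$, and $\mu(s)$ is the sum of $\mu$ over the ways of filling any one further entry of $s$. By Kolmogorov's extension theorem, $\mu$ then defines a probability measure on tables.
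\item Almost every table is coherent with $\prec$.
\item Every value is named, and the ranges and the observational distribution are as $\cK$ requires.
\item The listed values of terms and formulas obey the semantic clauses, with probabilities computed from $\mu$.
\end{enumerate}
Each condition is arithmetical in the code. For the second, note that for given $\alpha,\alpha',V$, the set where \ref{C2} fails is a decreasing intersection of events that each depend on finitely many entries. It is null just in case the probabilities of these events tend to $0$. The fourth condition determines the listed values uniquely, by induction on expressions.

By Lemma~\ref{lem:tables}, the codes that meet these conditions and in which $\prec$ is a well-order describe exactly the models in $\cK$. Whether the model satisfies $\Gamma$, or fails to satisfy $\varphi$, is arithmetical in the code and $\Gamma$. Being a well-order is $\Pi^1_1$, which gives (a). In case (b), Lemma~\ref{lem:omega} lets us require instead that each variable have finitely many predecessors. This is arithmetical, which gives (b).

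For (c) we argue as \citet{iim2024} do. Enumerate all choices of finite ranges for the random variables that occur, of an order on them, and of values for the constants that occur. Each choice leaves finitely many coherent tables. The existence of a suitable probability vector on them is a first-order statement about the reals, decidable by \ref{F:tarski}. By Lemma~\ref{lem:tables} and the proof of Lemma~\ref{lem:omega}, some choice succeeds exactly when there is a model of the desired kind.
\end{proof}

\subsection{Two random variables}

We begin with a convenient $\Sigma^1_1$-hard problem. Call an integer polynomial $D$ in $n$ variables \emph{recurrent} if there are positive integers $d_0,d_1,d_2,\dots$ with
\begin{equation}\label{eq:recurrent}
D(d_{2i},d_{2i+1},\dots,d_{2i+n-1})=0\qquad\text{for all } i\ge 0 .
\end{equation}

\begin{lemma}\label{lem:recurrent}
From $e$ one can compute a polynomial $D_e$ that is recurrent iff $T_e$ has an infinite branch.
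\end{lemma}
\begin{proof}
Code strings bijectively by positive integers. Let $R(e,s,s')$ say that $s'$ codes a member of $T_e$ obtained by appending one entry to the string coded by $s$. By \ref{F:mrdp} there are $k\ge2$ and a polynomial $E$ such that $R(e,s,s')$ holds iff $E(e;s,m_1,\dots,m_{k-1},s')=0$ for some positive integers $m_1,\dots,m_{k-1}$. Define
\[
D_e(m_0,b_0,\dots,m_{k-1},b_{k-1},m_k)=(b_0+\dots+b_{k-1}-k-1)^2+(b_0-1)^2\,E(e;m_0,\dots,m_k)^2 .
\]
Suppose \eqref{eq:recurrent} holds, and write $m_i=d_{2i}$ and $b_i=d_{2i+1}$. Among any $k$ consecutive $b_i$, exactly one is $2$ and the others are $1$. So the indices with $b_i=2$ form a progression $j,j+k,j+2k,\dots$. At each of them $E(e;m_i,\dots,m_{i+k})=0$, and hence $R(e,m_i,m_{i+k})$. This gives an infinite branch.

Conversely, given a branch, let $m_0,m_k,m_{2k},\dots$ code its successive nodes, and fill the gaps with witnesses for $R$. Let $b_i=2$ if $k$ divides $i$, and $b_i=1$ otherwise.
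\end{proof}

We now realize \eqref{eq:recurrent} in a joint distribution of $X$ and $Y$, by refining Example~\ref{ex:count}. Regard $\Val(X)$ and $\Val(Y)$ as the two disjoint sides of a bipartite graph. For $x\in\Val(X)$ and $y\in\Val(Y)$ put
\[
q(x,y)=q(y,x)=2\,\Ps(X=x\land Y=y)-w(x)\,w(y).
\]
Using $q$ in place of the joint probability allows $q$ to be sparse in a positive model. In every model,
\begin{equation}\label{eq:marginal}
\sum_v q(u,v)=w(u),
\end{equation}
where $v$ ranges over the side opposite to $u$, and $q(u,v)=0$ if $u$ or $v$ is null. For $u,v$ on opposite sides let
\[
\ell(u,v)=q(u,v)\,\big(3q(u,v)-2w(u)\big),
\]
and call $v$ a \emph{child} of $u$ if $\ell(u,v)\neq0$. Given $D$ in $n$ variables, define the integer polynomial
\[
D^*(w_0,\dots,w_n)=\Big(\prod_{i=1}^n 2w_i\Big)^{\deg D}\, D\Big(\frac{w_0}{2w_1},\dots,\frac{w_{n-1}}{2w_n}\Big).
\]
Consider the following identities:
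\begin{align}
\ell(u,v)\,\big(3q(u,v)-2w(v)\big)&=0,\label{eq:I1}\\
\ell(u,v)\,\ell(u,v')\,\big(w(v)-w(v')\big)&=0,\label{eq:I2}\\
\Big(\prod_{i=0}^{n-1}\ell(u_i,u_{i+1})\Big)\,D^*\big(w(u_0),\dots,w(u_n)\big)&=0.\label{eq:I3}
\end{align}
In the first two, $u$ is any vertex and $v,v'$ lie on the other side. In the third, $u_0\in\Val(X)$ and the $u_i$ alternate between the sides. All three hold trivially if any of their arguments is null.

\begin{lemma}\label{lem:tree}
If some model satisfies \eqref{eq:I1}--\eqref{eq:I3} for all arguments, then $D$ is recurrent. If $D$ is recurrent, then some positive model does so.
\end{lemma}
\begin{proof}
Take a model of the identities. By \eqref{eq:I1}, each $q(u,v)$ is $0$, $\frac23w(u)$ or $\frac23w(v)$. In particular $q\ge0$. Let $u$ be non-null. By \eqref{eq:marginal}, at most one $v$ has $q(u,v)=\frac23w(u)$, and some other $v$ has $q(u,v)\ne0$. So $u$ has a child. Each child $v$ is non-null and has $q(u,v)=\frac23w(v)$ by \eqref{eq:I1}. By \eqref{eq:I2} all children of $u$ have the same weight, so their number $d$ is finite.

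Suppose that $u$ is itself a child of some $u'$. Then $q(u,u')=\frac23w(u)$, so the children of $u$ contribute exactly $\frac13w(u)$ to \eqref{eq:marginal}. Thus $d\cdot\frac23w(v)=\frac13w(u)$ for each child $v$, that is,
\[
\frac{w(u)}{2w(v)}=d\in\Zp .
\]
Now let $u_0$ be a child of a non-null value of $Y$, and let $u_{i+1}$ be a child of $u_i$ for every $i$. The numbers $d_i=w(u_i)/(2w(u_{i+1}))$ are positive integers. Applying \eqref{eq:I3} to $u_{2i},\dots,u_{2i+n}$ gives \eqref{eq:recurrent}.

Conversely, let $(d_i)$ satisfy \eqref{eq:recurrent}. Form a rooted tree in which the root, at level $0$, has $3d_0$ successors, and each node at level $j\ge1$ has $d_j$ successors. Identify the nodes at even levels with $\Val(X)=\Zp$, and those at odd levels with $\Val(Y)=\Zp$. Divide mass $2^{-j-1}$ equally among the edges between levels $j$ and $j+1$. This defines a probability distribution $q$ on $\Val(X)\times\Val(Y)$, which vanishes off the edges. Let $w$ denote its marginals, and put
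\[
\Ps(X=x\land Y=y)=\tfrac12\big(q(x,y)+w(x)w(y)\big).
\]
This distribution is positive and has the same marginals, so the notation $q,w$ agrees with the definitions above.

At a node $u$ of level $j\ge1$, the edge to the predecessor has twice the mass of all the edges to successors. So it has mass $\frac23w(u)$, and each edge to a successor has mass $w(u)/(3d_j)$. The latter formula also holds at the root. Hence the children of a node are exactly its successors. For a child $v$ of a node $u$ at level $j$, we have $3q(u,v)=2w(v)$ and $w(u)/(2w(v))=d_j$. This gives \eqref{eq:I1} and \eqref{eq:I2}, and \eqref{eq:I3} follows from \eqref{eq:recurrent}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(a)]
Take $D=D_e$. Write \eqref{eq:I1}--\eqref{eq:I3} with range variables, once for each permitted choice of sides, and let $Q$ be the sum of the squares of the left-hand sides. Then $Q$ is an integer polynomial in terms $\Ps(X=x_i)$, $\Ps(Y=y_j)$ and $\Ps(X=x_i\land Y=y_j)$. Write $Q=Q^+-Q^-$, where $Q^+$ and $Q^-$ have nonnegative coefficients. Let $\Omega=\prod_i\Ps(X=x_i)\prod_j\Ps(Y=y_j)$, taken over all the range variables $\bar x,\bar y$ of $Q$. Our formula is
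\[
\sum_{\bar x,\bar y}\Omega\cdot Q^-\;\succsim\;\sum_{\bar x,\bar y}\Omega\cdot Q^+ .
\]
It is closed and plain. All its sums converge, because $Q^\pm$ are bounded and $\Omega$ sums to $1$. Since $Q\ge0$, the formula holds iff $Q$ vanishes on all tuples of non-null values, that is, iff the identities hold. By Lemmas~\ref{lem:recurrent} and~\ref{lem:tree}, it is satisfiable over $\cM$, or over $\cM^+$, iff $T_e$ has an infinite branch. The upper bound is Lemma~\ref{lem:upper}(b).
\end{proof}

\subsection{One random variable}

With free range variables we can take a different route, coding a branch by the continued fraction of a single probability.

\begin{lemma}\label{lem:intervals}
There are uniformly decidable families $\mathcal{J}_e$ of closed subintervals of $[0,1]$ with rational endpoints, such that $\mathcal{J}_e$ covers all rationals in $[0,1]$, and leaves some point of $[0,1]$ uncovered iff $T_e$ has an infinite branch.
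\end{lemma}
\begin{proof}
For a nonempty string $\sigma$ of length $n$, let $I_\sigma$ be the closed interval between the continued fractions $[0;\sigma_1,\dots,\sigma_n]$ and $[0;\sigma_1,\dots,\sigma_n+1]$. An irrational number in $(0,1)$ lies in $I_\sigma$ iff its expansion begins with $\sigma$. Let $\mathcal{J}_e$ consist of the intervals $[r,r]$ for rational $r\in[0,1]$, and the intervals $I_\sigma$ for $\sigma\notin T_e$. The uncovered points are the irrationals whose expansions are branches of $T_e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(b)]
By \ref{F:mrdp} there is a polynomial $G(e;\nu_1,\dots,\nu_r)$ such that, for positive integers $\nu_1,\dots,\nu_4$, the interval
\[
J(\bar\nu)=\big[(\nu_1-1)/\nu_2,\;(\nu_3-1)/\nu_4\big]
\]
belongs to $\mathcal{J}_e$ iff $G(e;\bar\nu)=0$ for some positive integers $\nu_5,\dots,\nu_r$. Call a value $x$ of $X$ \emph{large} if $w(x)>\frac18$, and \emph{small} if $0<w(x)\le\frac18$. The \emph{index} of a small value is the real number $\nu\ge1$ with $w(x)=1/(4\nu(\nu+1))$. Require the following.
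\begin{enumerate}[label=(\roman*),nosep]
\item Every value has weight at most $\frac12$.
\item The weights of any two distinct large values add up to $\frac34$.
\item The indices of any two distinct small values differ by at least $1$.
\item If $w(x_0)\ge\frac38$, and $x_1,\dots,x_r$ are small values whose indices $\bar\nu$ satisfy $G(e;\bar\nu)=0$, then $8w(x_0)-3\notin J(\bar\nu)$.
\end{enumerate}
A non-null value $x$ is distinct from $x'$ iff $\Ps(X=x\land\lnot X=x')>0$. So by \ref{F:tarski} we can compute a plain formula, without sums, whose universal reading is (i)--(iv).

Take a model of this formula. By (iii), the $n$th smallest index is at least $n$. So the small values have total weight at most $\sum_{n\ge1}1/(4n(n+1))=\frac14$, with equality only if their indices are exactly $1,2,3,\dots$. By (i) there must then be at least two large values. There cannot be three, since by (ii) each would have weight $\frac38$. Thus there are exactly two, of total weight $\frac34$, and the indices are exactly the positive integers. The larger of the two weights is $(3+t)/8$ for some $t\in[0,1]$. By (iv), $t$ is not covered by $\mathcal{J}_e$.

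Conversely, if $t$ is not covered, the weights $(3+t)/8$, $(3-t)/8$ and $1/(4n(n+1))$ for $n\ge1$ give a positive model of (i)--(iv). Lemmas~\ref{lem:intervals} and~\ref{lem:upper}(b) finish the proof.
\end{proof}

We turn to closed formulas. The next lemma is close to the result of \citet{debus2026}. We include a short proof of the form we need.

\begin{lemma}\label{lem:h10}
Satisfiability of closed plain formulas in one random variable is $\Sigma^0_1$-hard over each of $\cM$, $\cM^+$, $\Mfin$ and $\Mfin^+$.
\end{lemma}
\begin{proof}
Let $H(m_3,\dots,m_K)$ be an integer polynomial. The power sums $p_r=\sum_x\Ps(X=x)^r$, for $r\ge1$, are convergent closed terms, and $p_2>0$. The quantity
\[
F_1=\sum_x w(x)\prod_{j=1}^K\big(2w(x)-jp_2\big)^2
\]
expands to a polynomial in the $p_r$. It vanishes iff every nonzero weight is $jp_2/2$ for some $j\in\{1,\dots,K\}$. Let $\sum_{r=1}^K\lambda_{jr}z^r$ be the polynomial that equals $1$ at $j$ and $0$ at the other points of $\{0,\dots,K\}$. When $F_1=0$, the number of values of weight $jp_2/2$ is
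\[
M_j=\sum_{r=1}^K\lambda_{jr}\,(2/p_2)^r\,p_r .
\]
The quantity $F_2=p_2^{K\deg H}H(M_3,\dots,M_K)$ is a rational polynomial in the $p_r$. So $F_1^2+F_2^2\le0$ can be written as a closed plain formula, and any model of it yields a zero of $H$ in the nonnegative integers.

Conversely, given such a zero, put $m_2=1$, $m_1=\sum_{j\ge3}j(j-2)m_j$ and $Z=\sum_{j\ge1} jm_j$. Let $X$ have $m_j$ values of weight $j/Z$ for each $j$. The choice of $m_1$ makes $\sum_jj^2m_j=2Z$, so $p_2=2/Z$. Hence $F_1=F_2=0$ in this finite positive model. Now apply \ref{F:mrdp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(c)]
It remains to enumerate the satisfiable closed plain formulas $\varphi$ in one random variable $X$. Plain terms take values in $[0,\infty]$, where products distribute over arbitrary sums. So each term of $\varphi$ is equivalent to a finite sum of terms $\sum_{\bar x}\prod_i\Ps(\delta_i)$.

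Let $A$ be a finite set of values that includes those named by the constants of $\varphi$, and let $\bar s$ list their weights. Split each sum according to which variables take which values in $A$, and which of the other variables coincide. Each event then picks out a finite set of mentioned values, or the complement of one. After multiplying out, each term is a finite sum of expressions
\begin{equation}\label{eq:S}
S=\sum_{\substack{y_1,\dots,y_j\notin A\\ \text{distinct}}} g\big(\bar s,w(y_1),\dots,w(y_j)\big),\qquad j\ge0 .
\end{equation}
Here $g$ is a monomial times a product of factors $1-\lambda$, where each $\lambda$ is the total weight of a subset of $A\cup\{y_1,\dots,y_j\}$. These expressions can be computed from $\varphi$, the size of $A$ and the interpretation of the constants in $A$.

\emph{Models with finite support.} Choose $A$ to contain the support, and let $n\in\mathbb{N}\cup\{\infty\}$ be the number of values outside $A$. Then $S=n(n-1)\cdots(n-j+1)\,g(\bar s,0,\dots,0)$. For each choice of $|A|$, the constants and $n$, the existence of a suitable $\bar s$ is decidable by \ref{F:tarski}. Over $\cM^+$ we require $n=0$ and all entries of $\bar s$ positive.

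\emph{Models with infinite support.} Let $\pi_r=\sum_{y\notin A}w(y)^r$, and let $h\ge1$ bound the degrees of the polynomials $g$. If the monomial of $g$ contains every $w(y_i)$, then $S$ converges absolutely. Inclusion--exclusion over coincidences among the $y_i$ expresses it as a polynomial in $\bar s$ and $\pi_1,\dots,\pi_h$.

Suppose instead that the monomial omits some $w(y_i)$. If its $\bar s$-part vanishes, then $S=0$. Otherwise $S=\infty$. To see this, fix the other arguments at distinct non-null values, and let $y_i$ run through the infinitely many remaining values. Since $w(y_i)\to0$, each factor $1-\lambda$ tends to the weight of a cofinite set, which is positive. So the summands have a positive limit.

Thus, among models with infinite support, $\varphi$ is equivalent to a computable first-order condition $\Phi(\bar s,\pi_1,\dots,\pi_h)$ over the reals.

The nonzero weights outside $A$ include infinitely many different numbers. Choose $h$ of them. At this point the map $(z_1,\dots,z_h)\mapsto(\sum_i z_i^r)_{1\le r\le h}$ has a nonsingular Jacobian, by the Vandermonde determinant, so it maps each neighborhood onto a neighborhood of the image. Keep a large finite set of the nonzero weights outside $A$, including the chosen ones. Replace all other weights outside $A$ by $2^{-m},2^{-m-1},\dots$, with $m$ large. This changes $\pi_1,\dots,\pi_h$ by as little as we like, and we can restore them exactly by moving the $h$ chosen weights within the positive reals.

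Hence $\varphi$ has a model with infinite support iff, for some choice of $|A|$, the constants, $n$ and $m$, there are $\bar s\ge0$ and $z_1,\dots,z_n>0$ such that
\[
\pi_r=\sum_{i=1}^n z_i^r+\frac{2^{-mr}}{1-2^{-r}}\qquad(1\le r\le h)
\]
satisfy $\Phi(\bar s,\pi_1,\dots,\pi_h)$, and $\pi_1$ and the entries of $\bar s$ add up to $1$. Over $\cM^+$ we require all entries of $\bar s$ positive. For each choice this is decidable by \ref{F:tarski}. Searching through all choices in both cases enumerates the satisfiable formulas.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bounds are Lemma~\ref{lem:upper}(b) and (c). The lower bounds for satisfiability are Theorem~\ref{thm:sharp}(a) and Lemma~\ref{lem:h10}. Both use closed plain formulas, which lie in all eight languages. A closed formula is unsatisfiable iff its negation is valid, which gives the lower bounds for validity and entailment.
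\end{proof}

\section{Axiomatization}

\subsection{Weak completeness}

The theorems of a recursive, finitary proof system are recursively enumerable, and $\Pi^0_1$-hard sets are not. So Theorem~\ref{thm:main} has the following consequence.

\begin{corollary}
None of the eight languages has a sound and weakly complete recursive axiomatization over $\cM$, $\cM^+$, $\Mfin$ or $\Mfin^+$. The same holds for every fragment that contains the closed plain formulas.
\end{corollary}

This covers the four settings with unrestricted ranges for which \citet{iim2024} give infinitary calculi. Their other two settings have fixed finite ranges and are decidable.

\subsection{Infinitely many premises}

Strong completeness concerns entailment from arbitrary sets of premises. Here the causal and probabilistic languages separate.

\begin{theorem}\label{thm:infinite}
Let $\cK$ be one of $\cM$, $\Mfin$, $\cM_N$ with $N\ge2$, or its positive subclass. Given $\varphi$ and an index for a recursively enumerable set $\Gamma$, deciding whether $\Gamma\vDash\varphi$ over $\cK$ is $\Pi^1_1$-complete in each of the four probabilistic languages, and $\Pi^1_2$-complete in each of the four causal languages. Hardness holds with $\Gamma$ decidable and $\varphi=\falsum$.
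\end{theorem}

We use the standard normal form for $\Sigma^1_2$. A \emph{pair tree} is a nonempty set $T$ of pairs $(\rho,\sigma)$, closed under initial segments, where $\rho$ is a binary string and $\sigma$ is a string over $\Zp$ of the same length. For an infinite binary sequence $g$, let $T(g)$ be the tree of those $\sigma$ with $(g_1\cdots g_{|\sigma|},\sigma)\in T$. Call $T$ \emph{good} if $T(g)$ is well-founded for some $g$.
\begin{enumerate}[label=(F\arabic*),start=4]
\item\label{F:sigma12} Every $\Sigma^1_2$ set of integers is the preimage of the good pair trees under a uniformly decidable sequence of pair trees. Every $\boldsymbol{\Sigma}^1_2$ subset of $2^\omega$ is their preimage under a continuous map, and some such subset is not $\boldsymbol{\Pi}^1_2$ \citep[Chs.~1 and~4]{moschovakis2009}.
\end{enumerate}

To carry out the idea of Example~\ref{ex:regress}, list $\mathbf{V}$ as variables $A_i$ for $i\in\Zp$ and $B_\sigma$ for strings $\sigma$ over $\Zp$. Writing $\sigma n$ for $\sigma$ followed by $n$, define
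\begin{align*}
\theta_i&:=\;\Ps(A_i=c_1)\succ\Ps(\lnot A_i=c_1),\\
\eta_{\sigma n}&:=\;\Ps\big([B_{\sigma n}=c_1]\,B_\sigma=c_1\big)\succ\Ps\big([B_{\sigma n}=c_2]\,B_\sigma=c_1\big).
\end{align*}
For a nonempty binary string $\rho$, let $\theta_\rho$ be the conjunction over $i\le|\rho|$ of $\theta_i$ if $\rho_i=1$, and of $\lnot\theta_i$ if $\rho_i=0$. Put
\[
\Gamma_T=\{\theta_\rho\rightarrow\eta_{\sigma n}:(\rho,\sigma n)\in T\}.
\]
These formulas only compare interventional probabilities. They contain no sums, products or free variables, so they lie in all four causal languages. Membership of a formula in $\Gamma_T$ is decided by at most one query to $T$.

\begin{lemma}\label{lem:good}
If $\Gamma_T$ is satisfiable over $\cM$, then $T$ is good. If $T$ is good, then $\Gamma_T$ is satisfiable over $\cM_N^+$ for every $N\ge2$.
\end{lemma}
\begin{proof}
Let $\fM$ be a model of $\Gamma_T$ that respects the well-order $\prec$. Put $g_i=1$ iff $\fM\vDash\theta_i$. Then $\eta_{\sigma n}$ holds for every $\sigma n\in T(g)$. An intervention leaves all earlier variables unchanged, so $\eta_{\sigma n}$ implies $B_{\sigma n}\prec B_\sigma$. An infinite branch of $T(g)$ would therefore give an infinite descending sequence. So $T(g)$ is well-founded.

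Conversely, suppose that $T(g)$ is well-founded. Let every range be $\{1,\dots,N\}$, and let $c_i$ denote $\min(i,N)$. Take the following exogenous variables, all independent:
\begin{itemize}[nosep]
\item $U_i$, with full support on $\{1,\dots,N\}$, equal to $1$ with probability $\frac23$ if $g_i=1$ and $\frac13$ if $g_i=0$;
\item $U'_\sigma$, uniform on $\{1,\dots,N\}$;
\item $K_\sigma$, equal to $n$ with probability $2^{-n-1}$ for each $n\ge0$.
\end{itemize}
The structural equations are $A_i=U_i$ and
\[
B_\sigma=\begin{cases}B_{\sigma n}&\text{if }K_\sigma=n\ge1\text{ and }\sigma n\in T(g),\\ U'_\sigma&\text{otherwise.}\end{cases}
\]
Order the variables as follows: first the $A_i$ and the $B_\sigma$ with $\sigma\notin T(g)$, in type $\omega$; then the $B_\sigma$ with $\sigma\in T(g)$, in the Kleene--Brouwer order. On a well-founded tree that order is a well-order in which extensions of a string precede it. So the model is recursive.

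Under any intervention, the value of $B_\sigma$ is found by following the pointers $K$ from $\sigma$ for finitely many steps. There are countably many possible paths, so this value is measurable. For any finite set of strings, the event that all their pointers are $0$ has positive probability, and on that event the corresponding $B_\sigma$ are independent and uniform. So the model is positive.

By construction, $\theta_i$ holds iff $g_i=1$. It remains to check $\eta_{\sigma n}$ for $\sigma n\in T(g)$. When $K_\sigma=n$, the variable $B_\sigma$ takes the value imposed on $B_{\sigma n}$. When $K_\sigma\ne n$, the path from $\sigma$ avoids $\sigma n$, so the imposed value has no effect on $B_\sigma$. The two sides of $\eta_{\sigma n}$ therefore differ by $2^{-n-1}>0$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:infinite}]
The upper bounds are Lemma~\ref{lem:upper}(a) and (b). For the causal languages, Lemma~\ref{lem:good} shows that $\Gamma_T\vDash\falsum$ over $\cK$ iff $T$ is not good, and hardness follows from \ref{F:sigma12}. For the probabilistic languages, take the decidable set of closed plain formulas
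\[
\big\{\lnot\big(r\precsim\Ps(X=c_1)\land\Ps(X=c_1)\precsim r'\big):[r,r']\in\mathcal{J}_e\big\}.
\]
Any point left uncovered by $\mathcal{J}_e$ lies in $(0,1)$, and so is the value of $\Ps(X=c_1)$ in some model in $\cK$. By Lemma~\ref{lem:intervals}, the set is satisfiable over $\cK$ iff $T_e$ has an infinite branch.
\end{proof}

\subsection{Strong completeness}

If every valid sequent may be taken as an axiom, completeness is trivial. So an impossibility result must assume that the rules are definable in some sense. A very weak assumption suffices.

\begin{definition}
A \emph{rule instance} consists of countably many premise sequents (possibly none) and one conclusion sequent, where a sequent $\Gamma\Rightarrow\varphi$ may now have any set $\Gamma$ on the left. A \emph{calculus} is a set $\mathcal{R}$ of rule instances. Its \emph{derivable} sequents form the least set closed under $\mathcal{R}$. It is \emph{sound and strongly complete} over $\cK$ if $\Gamma\Rightarrow\varphi$ is derivable exactly when $\Gamma\vDash\varphi$ over $\cK$.
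\end{definition}

Rule instances are coded by reals, so a calculus may be Borel, $\boldsymbol{\Sigma}^1_2$, and so on. A Hilbert system with countably many axioms and rule instances, each with countably many premises, gives a Borel calculus. Its instances are the assumptions $\Gamma\Rightarrow\varphi$ with $\varphi\in\Gamma$, together with the given axioms and rules applied under a common $\Gamma$. The infinitary systems of \citet{perovic2008} and \citet{iim2024} are of this kind.

\begin{theorem}\label{thm:nocalculus}
Let $\cK$ be as in Theorem~\ref{thm:infinite}. None of the four causal languages has a sound and strongly complete calculus over $\cK$ that is Borel, or even $\boldsymbol{\Sigma}^1_2$.
\end{theorem}
\begin{proof}
Suppose $\mathcal{R}$ is such a calculus. A sequent is derivable iff it labels the root of a well-founded, countably branching tree of sequents, in which every node and its immediate successors form an instance in $\mathcal{R}$. Such a labeled tree is coded by a real. Well-foundedness is $\Pi^1_1$, and $\boldsymbol{\Sigma}^1_2$ is closed under countable intersections and existential quantification over reals. So the set of derivable sequents is $\boldsymbol{\Sigma}^1_2$.

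By \ref{F:sigma12}, choose a set $C\subseteq2^\omega$ that is $\boldsymbol{\Sigma}^1_2$ but not $\boldsymbol{\Pi}^1_2$, and a continuous map $z\mapsto T^z$ such that $z\in C$ iff $T^z$ is good. The map $z\mapsto\Gamma_{T^z}$ is continuous as well. By Lemma~\ref{lem:good}, $z\notin C$ iff $\Gamma_{T^z}\Rightarrow\falsum$ is derivable. So the complement of $C$ is $\boldsymbol{\Sigma}^1_2$, a contradiction.
\end{proof}

\begin{remark}\label{rem:scope}
The causal lower bound and Theorem~\ref{thm:nocalculus} use two features of the semantics of \citet{iim2024}: there may be infinitely many random variables, and the causal order may be any well-order. If the order must have type $\omega$, the proof of Lemma~\ref{lem:upper} places causal entailment in $\Pi^1_1$, and the obstruction disappears. In particular there is no conflict with the strong completeness theorem of \citet{barbero2023} for finite signatures, or with the weak completeness theorems of \citet{ibeling2020} for languages without summation.
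\end{remark}

\section{Conclusion}

Over countable ranges, marginalization alone makes satisfiability $\Sigma^1_1$-complete. For finitely many premises, causal vocabulary adds nothing to this. For infinitely many premises it adds one level of the analytical hierarchy, which puts entailment beyond the reach of the infinitary calculi that suffice for probability.

Several narrower questions remain. Conditional independence implication over countable ranges is undecidable \citep{li2023} and lies in $\Pi^1_1$ by Theorem~\ref{thm:main}. We do not know its exact degree, since our identities are not independence statements. Theorem~\ref{thm:sharp} classifies the plain formulas by number of random variables, but leaves open closed formulas in one random variable that use conditioning or coefficients. Without multiplication, \citet{dorfler2025} find that complexity over fixed ranges increases along the causal hierarchy, and one may ask for the corresponding classification over unrestricted ranges. Finally, in view of Remark~\ref{rem:scope}, it would be worthwhile to find a natural strongly complete calculus for causal orders of type $\omega$.

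\end{document}
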